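# BLOW-UP LIMITS OF MINIMIZING METRICS ON 3-MANIFOLDS: A SHORT PROOF OF A THEOREM OF ANDERSON.

Claude

*Autonomous unpublished manuscript*

## CONTENTS

0. Introduction
1. Background Results
2. The Minimizers and Their Energy
3. Curvature Estimates
4. Choice of the Base Points
5. Structure of the Limit

## 0. INTRODUCTION.

Let $M$ be a closed, connected, oriented 3-manifold with Sigma constant $\sigma(M)\le0$. In [An2], Anderson studied the functional

$$I_\varepsilon^-=\varepsilon v^{1/3}\int|z|^2dV+\Big(v^{1/3}\int(s^-)^2dV\Big)^{1/2}. \tag{0.1}$$

Here $v$ is the volume, $s$ the scalar curvature, $s^-=\min(s,0)$, and $z$ the trace-free part of the Ricci curvature $r$.

Part of $M$ may collapse along a minimizing sequence. As in [An2], a *minimizer* is therefore a complete, possibly disconnected, unit volume manifold $(\Omega_\varepsilon,g_\varepsilon)$, locally of Sobolev class $L^{3,p}$ for all $p<\infty$, with $I_\varepsilon^-(g_\varepsilon)=\inf_MI^-_\varepsilon$, which is the weak $L^{2,2}$ limit on compact sets of a unit volume minimizing sequence on $M$.

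The $L^2$ curvature radius $\rho(x)$ is the radius of the largest ball about $x$ all of whose sub-balls $B_y(\xi)$ satisfy

$$\xi^4\int_{B_y(\xi)}|r|^2\le c_o\,\mathrm{vol}\,B_y(\xi), \tag{0.2}$$

where $c_o$ is a fixed small constant. Write $\nabla\mathcal Z^2$ for the gradient of $\int|z|^2$, and $L^*f=D^2f-\Delta f\cdot g-fr$. We prove Theorem B of [An2] in the following form.

**Theorem B.** *Let $(\Omega_\varepsilon,g_\varepsilon)$, $\varepsilon=\varepsilon_i\to0$, be minimizers with $\int|z|^2\to\infty$. Along a subsequence there are points $y_\varepsilon$ with*

$$\varepsilon/\rho(y_\varepsilon)^2\to\alpha\in(0,\infty), \tag{0.3}$$

*such that $(\Omega_\varepsilon,\rho(y_\varepsilon)^{-2}g_\varepsilon,y_\varepsilon)$ converges without collapse to a limit $(N,g',y)$. The convergence is $C^{2,\beta}$ for all $\beta<1$, hence strong in $L^{2,2}$, and the following hold.*

*(i) The limit is complete, non-flat and of class $C^{2,\beta}\cap L^{3,p}$. It has bounded curvature and $s\ge0$. Its compact domains embed in $M$.*

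*(ii) The function $s$ is Lipschitz, and there is a non-constant Lipschitz function $\tau$, with $-1\le\tau\le0$ and $s\tau\equiv0$, such that weakly*

$$\alpha\nabla\mathcal Z^2+L^*\tau=0,\qquad \Delta\big(\tau+\tfrac{\alpha}{12}s\big)=-\tfrac\alpha4|z|^2. \tag{0.4}$$

*The metric is smooth where $\tau<0$ or $s>0$.*

*(iii) If $\bar g$ is an $L^{2,2}$ metric on $N$ with $s_{\bar g}\ge0$, equal to $g'$ outside a compact set $K$, then $\int_K|z_{\bar g}|^2dV_{\bar g}\ge\int_K|z_{g'}|^2dV_{g'}$.*

*(iv) The junction set $\Sigma=\partial\{s=0\}$ is a $C^{2,\beta}$ surface near every point at which it is touched by a ball in $\{s>0\}$. Such points are dense in $\Sigma$.*

In one clause this falls short of the statement printed in [An2], which asserts that $\Sigma$ is a $C^{1,\beta}$ surface at *every* point. The argument given there, (Prop. 4.10), is the Hopf boundary lemma, which requires the touching ball in (iv). Superharmonicity alone does not suffice, as $x_1x_2-x_3^4$ shows. We do not settle the remaining points of $\Sigma$, and Anderson's later restatement [An4, Thm. 1.3] omits this clause. Every other assertion is proved in full. The rate (0.3), the lower bound on $\tau$, and the absence of a volume constraint in (iii) go beyond the printed statement.

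The original proof, the only one we know of, blows up at points of nearly maximal curvature. It sorts the possible limits into cases, renormalizing the potential several times, and removes the unwanted ones by non-existence theorems from [An1] and [An3]. To exclude collapse, it then needs the classification of ends in [An2, Thm. C], together with two appendices. One step of that classification, (7.50)-(7.51), passes the condition $\nabla\mathcal Z^2\in\mathrm{Im}\,L^*$ to a limit at which $L^*$ has a kernel, and we have not been able to justify it.

We use none of this, and take no result of [An2] for granted. Instead we fix the scale $\sqrt\varepsilon$ in advance and compare the potential with the function 1/distance. Where the two nearly touch, the strong maximum principle makes a level set of the potential nearly a round sphere. This prevents collapse, and only one kind of limit ever appears. The price is that we quote geometrization and the resulting formula for the Sigma constant, so the proof cannot serve as a step towards geometrization. These facts concern only the topology and scalar curvature of closed manifolds. They enter in §2.1 and §4.1.

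Several ingredients are Anderson's: the Euler-Lagrange equations, the bound in Lemma 2.3, the statement of Proposition 3.2, the idea of Lemma 3.3, and the use of the metric $u^2g$. Proposition 2.2 follows the models in [An2, §6], and [An5, §0] remarks that geometrization gives such a bound. The paper [An5] is closest in spirit to §4, since it too looks for spheres in almost flat regions. The conformal geodesics in Proposition 3.2 go back to Fischer-Colbrie [FC] and Shen-Ye [SY]; see [CMM] for related rigidity results. Applying Perelman's work to a double is an idea of Agol-Storm-Thurston [AST]. The comparison in §4.2 adapts the rigidity of Green's functions under non-negative Ricci curvature, c.f. [Co].

## 1. Background Results.

We state here the published results that will be used.

**(I). Hyperbolic volume.** A graph manifold is a union of Seifert fibered spaces along tori, which may be compressible. This class is closed under connected sums [So]. By Perelman's work [KL], each prime summand of a closed oriented 3-manifold $X$ splits along incompressible tori into graph manifolds and hyperbolic manifolds of finite volume.

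Let $\mathcal V(X)$ be the total volume of the hyperbolic pieces. It is proportional to the simplicial volume [Gr], [So], and is either zero or larger than a universal constant. A compact oriented manifold with toral boundary is a graph manifold if its double has $\mathcal V=0$.

For connected $X$ with $\mathcal V(X)>0$, one has $\sigma(X)=-6\mathcal V(X)^{2/3}$, c.f. [An6, §2], [KL, §93]. Hölder's inequality in the Yamabe quotient then gives, for every $L^{2,2}$ metric on $X$,

$$\int_X|s^-|^{3/2}\ge6^{3/2}\,\mathcal V(X). \tag{1.1}$$

**(II). Collapse of graph manifolds** [CG1], [Gr, App. 2]. Suppose $M$ is the union, along tori, of a graph manifold and a compact manifold whose interior has a complete metric $g$ with hyperbolic cusps as ends. Then there are metrics on $M$ that agree with $g$ on arbitrarily large compact sets, and have uniformly bounded curvature and arbitrarily small volume elsewhere. Hence $\inf_MI_\varepsilon^-\le I^-_\varepsilon(g)$ for all $\varepsilon$. If $M$ is itself a graph manifold, the infimum is $0$.

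**(III). Isolation** [Gr, §0.5]. If a closed oriented 3-manifold has $r\ge-C$, and all its unit balls have volume less than a certain $v(C)>0$, then its simplicial volume vanishes.

**(IV). Chopping** [CG2]. Suppose the curvature is bounded by $C$ on the 2-neighborhood of a compact set $A$ in a complete manifold, and let $A_1$ be its 1-neighborhood. There is a smooth domain $X$, with $A\subset X\subset A_1$, whose boundary has second fundamental form bounded by $C'$ and area at most $C'\,\mathrm{vol}(A_1\setminus A)$, where $C'=C'(C)$. (This reduces to the case of a global curvature bound on replacing $g$ by $\eta^{-2}g$, for a cutoff $\eta$ with two bounded derivatives.)

**(V). Doubling.** Let $X$ be compact, with bounded curvature near $\partial X$ and bounded second fundamental form. As in [W], attach a collar $d\xi^2+f(\xi)^2g|_{\partial X}$, $0\le\xi\le1$, where $\frac12\le f\le1=f(0)$, $f'(0)$ is sufficiently negative, and $f$ is constant near $1$. The corner is convex. It can therefore be smoothed by a $C^0$-small change in an arbitrarily thin neighborhood, keeping a lower curvature bound [Ko].

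Doubling gives a metric on $DX$. The added or altered part has volume at most $3\,\mathrm{area}\,\partial X$ and curvature bounded below in terms of the given bounds. The folding map $DX\to X$ is 3-Lipschitz.

**(VI). Analytic facts.** On a complete manifold, a non-negative subharmonic function in $L^2$ is locally constant [Y]. If (0.2) holds on a ball of radius $\xi$, with $c_o$ small, then that ball has volume at most $C\xi^3$ [PW].

Under a curvature bound, the pullback of a ball by the exponential map has harmonic coordinates of definite size. Local estimates and *local limits* are taken in these coordinates, and need no assumption on collapse.

Finally, given $R$ and a point $x$ with $r(x)\ne0$ in a complete manifold, there is $x'$ with $Q=|r|(x')\ge|r|(x)$ such that

$$|r|\le4Q\quad\text{on}\quad B_{x'}(RQ^{-1/2})\subset B_x(2R|r|(x)^{-1/2}). \tag{1.2}$$

To find $x'$, move repeatedly to a point violating the inequality.

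## 2. The Minimizers and Their Energy.

Write $(\Omega,g)$ for $(\Omega_\varepsilon,g_\varepsilon)$, and set

$$h=\sqrt\varepsilon,\qquad E=\int|z|^2,\qquad\sigma=\|s^-\|_{L^2},\qquad\sigma_o=6\mathcal V(M)^{2/3}.$$

Constants $c,C>0$ are independent of $\varepsilon$. We pass to subsequences without comment.

**§2.1.** We first transfer information between $\Omega$ and $M$.

**Lemma 2.1.** *Given a compact set $K\subset\Omega$, there are $L^{2,2}$ metrics on $M$ that contain an isometric copy of $K$, and for which $v$, $\int|z|^2$ and $\int(s^-)^2$ are arbitrarily close to their values for $g$.*

*Proof.* Let $g_k\to g$ be the minimizing sequence. The three integrals are lower semicontinuous and $I_\varepsilon^-(g_k)\to I_\varepsilon^-(g)$, so each of them converges. Outside a large compact set they are thus small for $g$, and for $g_k$ with $k$ large. Interpolate there by $\eta g+(1-\eta)g_k$, for a fixed cutoff $\eta$. Since $g_k\to g$ in $C^0\cap L^{1,4}$ with a bound in $L^{2,2}$, the curvature of this metric is the same convex combination of the two curvatures, up to $o(1)$ in $L^2$. ∎

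It follows that no compactly supported change of $g$ lowers $I^-_\varepsilon$. By (1.1) and Hölder's inequality, it also follows that $\sigma\ge\sigma_o$. Since $E>0$,

$$\inf{}_MI_\varepsilon^-=\varepsilon E+\sigma>\sigma_o. \tag{2.1}$$

By (II), $M$ is not a graph manifold, so $\sigma_o>0$. Note also that a closed component of $\Omega$ must be all of $\Omega$ and diffeomorphic to $M$.

**Proposition 2.2.** *One has $\inf_MI^-_\varepsilon\le\sigma_o+Ch$. Hence $\varepsilon E\le Ch$ and $\sigma\to\sigma_o$.*

*Proof.* Write $M=M'\#H_1\#\cdots\#H_k$, where the $H_j$ are the closed hyperbolic summands. Forming connected sums inside graph manifold parts, we see that $M'$ is a union of cusped hyperbolic pieces and a non-empty graph manifold. Now $M$ is obtained by replacing $k$ fibered solid tori in $M'$ by the manifolds $H_j\#(D^2\times S^1)$. By (II), it suffices to give each of these a cusped metric with $\int|z|^2\le C/h$, for which $v$ and $\int(s^-)^2$ exceed their values on $H_j$ by at most $Ch$.

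Fix a metric with $s\ge0$ on $\mathbb R^3\#(\mathbb R^2\times S^1)$ which equals $(1+|x|^{-1})^4dx^2$ for $|x|\ge1$ on one end, and is a flat cylinder $[0,\infty)\times T^2$ on the other. To obtain one, extend $1+|x|^{-1}$ to a smooth superharmonic function on $\mathbb R^3$, and take the product of a circle with a convexly capped half-cylinder. Join the two by the Gromov-Lawson construction [GL] at points where $s>0$.

Scale lengths in this metric by $h$. Its compact part then has volume $O(h^3)$ and $\int|z|^2=O(1/h)$. Bend the cylinder into a hyperbolic cusp, with bounded curvature and volume $O(h^2)$.

Write the metric of $H_j$ on a ball $|x|\le2\xi_o$ as $\psi^4dx^2$, with $\psi=1+O(|x|^2)$. Let $\eta$ be a cutoff equal to $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. Join the two metrics by replacing $\psi$, on $|x|\ge h$, with

$$1+\big(1-\eta(x/2h)\big)(\psi-1)+\eta(x/\xi_o)\,h/|x|.$$

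Since $1/|x|$ is harmonic, both $s+6$ and the relative change of volume form are $O(h/|x|)$, while $|z|=O(h/|x|^3)$. Integration gives the required bounds. ∎

**§2.2.** Set $u=-s^-/\sigma\ge0$ and $T=(1+2\varepsilon E/\sigma)^{1/2}=1+O(h)$. These are kept fixed when the metric is rescaled. In the metric $\lambda^{-2}g$, referred to as *scale $\lambda$*, put

$$a=\varepsilon/\lambda^2,\qquad\kappa=\sigma\lambda^2,\qquad\omega=\tfrac a{12}s-u,$$

so that $s^-=-\kappa u$. By [B, Ch. 4H],

$$\nabla\mathcal Z^2=D^*Dz+\tfrac13D^2s-2\mathring Rz+\tfrac12\big(|z|^2-\tfrac13\Delta s\big)g.$$

The Euler-Lagrange equation of (0.1) is thus

$$a\nabla\mathcal Z^2-L^*u+\tfrac\kappa{12}(3u^2+T^2)g=0. \tag{2.2}$$

Its trace-free part and its trace are

$$aD^*Dz+uz=\mathring D^2\big(u-\tfrac a3s\big)+a\,r*z, \tag{2.3}$$

$$\Delta\omega=-\tfrac a4|z|^2+\tfrac\kappa8(T^2-u^2). \tag{2.4}$$

Here $\mathring D^2$ is the trace-free Hessian and $*$ is a universal contraction.

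**Lemma 2.3.** *One has $u\le T$, and $\int_\Omega(T-u)\,dV_g\le Ch$.*

*Proof.* Where $u>0$ we have $\omega=-(1+a\kappa/12)u$. So (2.4) gives $\Delta u>0$ on $\{u>T\}$. Since $\int u^2=1$, (VI) shows that $(u-T)^+$ is locally constant, hence zero. Then $\int(T-u)\le\int(T^2-u^2)=T^2-1$. ∎

We may therefore assume $T\le2$ and $\omega\ge-2$.

## 3. Curvature Estimates.

For a family of tensors on balls, write $A\in\mathcal W^k$ if $A$ is uniformly bounded in $L^{k,p}$ on each smaller ball, for every $p<\infty$. This class is closed under products. If $r\in\mathcal W^k$, then $g\in\mathcal W^{k+2}$ in harmonic coordinates. In that case $A\in\mathcal W^0$ and $D^*DA\in\mathcal W^k$ imply $A\in\mathcal W^{k+2}$.

**Lemma 3.1.** *Suppose that, in some scale, $\kappa\le\Lambda$ and $|r|\le\Lambda$ on a unit ball. The following hold with bounds depending only on $\Lambda$.*

*(i) If $a\ge1$, then $g,\ \omega/a\in\mathcal W^3$, and $s,\ u/a$ are uniformly Lipschitz on smaller balls.*

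*(ii) If $a\le\Lambda$ and $u\ge\frac12$, then $g,u\in\mathcal W^k$ for all $k$.*

*Proof.* (i). The function $\omega/a$ and its Laplacian are bounded, so its gradient is bounded. Both $s$ and $u/a$ are 12-Lipschitz functions of $\omega/a$. By (2.3), $D^*Dz$ is then a bounded tensor plus the divergence of a bounded tensor, so $z\in\mathcal W^1$. This gives $g\in\mathcal W^3$, and (2.4) gives $\omega/a\in\mathcal W^3$.

(ii). Here $s=-\kappa u$, each solution is smooth by the usual bootstrap, and

$$aD^*Dz+uz=(1+\tfrac{a\kappa}3)\mathring D^2u+a\,r*z,\qquad(1+\tfrac{a\kappa}{12})\Delta u=\tfrac a4|z|^2-\tfrac\kappa8(T^2-u^2). \tag{3.1}$$

Suppose $z,u\in\mathcal W^k$, as holds for $k=0$. The second equation gives $u\in\mathcal W^{k+2}$, and then the first gives $az\in\mathcal W^{k+2}$. In $D^{k+1}(a\,r*z)$, each term has at most one factor with $k+1$ derivatives, and we attach $a$ to that factor. Thus $a\,r*z$ lies in $\mathcal W^{k+1}$, and so does $a|z|^2$. Differentiating the second equation now gives $du\in\mathcal W^{k+2}$.

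Let $Y=\eta D^{k+1}z$, with $\eta$ a cutoff, and differentiate the first equation $k+1$ times. The bounds just obtained control all commutator and cutoff terms, so

$$aD^*DY+uY\in\mathcal W^0.$$

Pair this with $|Y|^{p-2}Y$, $p\ge2$. The first term has non-negative integral and $u\ge\frac12$, so $Y$ is bounded in $L^p$. Hence $z\in\mathcal W^{k+1}$, which completes the induction. ∎

**Proposition 3.2.** *On $(\Omega,g)$ one has $|r|\le C/h^2$ and $|du|\le C/h$.*

*Proof.* The second bound follows from the first and Lemma 3.1(i). Suppose the first fails. By (1.2) there are points $x$ and scales in which $a\to\infty$, $\kappa\to0$, $|r|(x)=1$, and $|r|\le4$ on balls about $x$ with radii tending to infinity. The total volume also tends to infinity, so no ball of fixed radius about $x$ is a whole component.

By Lemma 3.1(i), a local limit at $x$ is non-flat, with $s\ge0$ and $\Delta s=-3|z|^2$. Hence $s>0$ on this limit. The positive function

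$$w=e^f=12(\omega+3)/a=s+O(1/a)$$

therefore satisfies $w\ge c$ on a fixed ball $\bar B_x(\xi_o)$. For any unit vector $e$, at any point of $\Omega$, (2.4) gives

$$r(e,e)-\frac{\Delta w}w\ \ge\ \frac w3-|z|+\frac{3|z|^2}w-o(1)\ \ge\ \frac w4-o(1). \tag{3.2}$$

Fix a large $R$, and take a shortest curve for the metric $w^2g$ from $x$ to $\partial B_x(2R)$. Parametrize it by $g$-arclength $\xi$, with tangent $e$. Along this curve, the Ricci tensor of $w^2g$ on $(e,e)$ equals $r(e,e)-f''-\Delta f$. For $\psi$ vanishing at the ends, the second variation formula with test function $w^{1/2}\psi$ reads

$$\int\big(r(e,e)-f''-\Delta f\big)\psi^2\le2\int\big(\psi'+\tfrac12f'\psi\big)^2.$$

Integrate $f''$ by parts, and use (3.2) together with $-\Delta f\ge-\Delta w/w+f'^2$. This gives

$$\int\big(\tfrac12w+f'^2-o(1)\big)\psi^2\le4\int\psi'^2.$$

For $\xi_o\le\ell\le R$, take $\psi=\sqrt\xi$ on $[\xi_o,\ell]$, decaying linearly to zero at $0$ and at $2\ell$. For small $\varepsilon$ we obtain

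$$\int_{\xi_o}^\ell\big(\tfrac12w+f'^2\big)\xi\,d\xi\le\log(\ell/\xi_o)+10. \tag{3.3}$$

By Cauchy-Schwarz, $|f(\ell)-f(\xi_o)|\le\log(\ell/\xi_o)+5$. So $w(\ell)\ge c/\ell$ on $[\xi_o,R]$, with $c$ independent of $R$. At $\ell=R$, the left side of (3.3) is then at least $c(R-\xi_o)/2$. This is impossible for large $R$. ∎

The curvature is much smaller far from the set where $u$ drops below $T$ by a definite amount.

**Lemma 3.3.** *There is $\delta\in(0,\frac14)$, independent of $\varepsilon$, with the following property. Let*

$$S=\{u\le T-\delta\},\qquad t=\mathrm{dist}(\cdot,S)\in[0,\infty],\qquad\lambda=\min(1,t+h).$$

*Then on $\Omega\setminus S$, for all $k\ge0$,*

$$|D^kr|\le C_k\lambda^{-2-k},\qquad|D^ku|\le C_k\lambda^{-k}. \tag{3.4}$$

*Proof.* We claim that, for small $\delta$, if $u\ge T-\delta$ on $B_x(2|r|(x)^{-1/2})$ then $|r|(x)\le1/\delta$. Otherwise let $\delta\to0$, apply (1.2) with $R=1$, and rescale so that $Q=1$. Then $\kappa\to0$, and $a$ is bounded by Proposition 3.2. Lemma 3.1(ii) gives a smooth non-flat local limit on which $s=0$ and $u$ is a positive constant. If $a>0$ in the limit, the second equation of (3.1) gives $z=0$. If $a=0$, the first does. This contradiction proves the claim.

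Thus $|r|\le\max(1/\delta,4/t^2)$. With Proposition 3.2, this gives $|r|\le C\lambda(x)^{-2}$ and $u\ge\frac12$ on $B_x(c\lambda(x))$, for $x\notin S$. Now apply Lemma 3.1(ii). ∎

## 4. Choice of the Base Points.

**§4.1.** We first show that a definite amount of volume stays near $S$. In particular, $S$ is non-empty.

**Proposition 4.1.** *There is $R_o$ such that $\mathrm{vol}\{t\le R_o\}\ge c$ along a subsequence.*

*Proof.* Suppose $\mathrm{vol}\{t\le R\}\to0$ for every $R$. We will contradict (2.1).

If $\mathrm{vol}\,B_x(1)\ge c$ along a sequence of points, then $t(x)\to\infty$. By (3.4), $(\Omega,g,x)$ then subconverges smoothly to a complete manifold of finite volume. On this limit $u\equiv1$ by Lemma 2.3, so $s=-\sigma_o$, and $z=0$ by (3.1). The Margulis lemma bounds the volume of such manifolds from below.

We may thus choose a maximal finite family of such limits $H_j$, possibly empty, with mutually diverging base points. Their total volume is at most $1$, so

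$$I_\varepsilon^-\big(\textstyle\bigcup H_j\big)\le\sigma_o. \tag{4.1}$$

If some $H_j$ is closed, it is diffeomorphic to $M$, which contradicts (2.1). Otherwise truncate the cusps, at a depth tending slowly to infinity, and let $Y\subset\Omega$ be the image of the truncated manifolds. Then $t\to\infty$ uniformly on $Y$. The boundary of $Y$ consists of tori with bounded second fundamental form and total area $o(1)$. By maximality,

$$\sup_{x\notin Y}\mathrm{vol}\,B_x(1)\to0. \tag{4.2}$$

Choose a compact set $A\subset\{t\ge10\}$, of volume $1-o(1)$, containing a neighborhood of $Y$. Let $X\supset A$ be given by (IV). Its boundary has bounded Gauss curvature and area $o(1)$, so it consists of tori, by Gauss-Bonnet. Use Lemma 2.1 to place a neighborhood of $X$ isometrically in $M$, and write

$$M=Y\cup W\cup Z,\qquad W=\overline{X\setminus Y},\qquad Z=\overline{M\setminus X}.$$

Double $W$ and $Z$ as in (V). The curvature of $DW$ is uniformly bounded below. Its unit balls have volume $o(1)$, by (4.2) and volume comparison. So $\mathcal V(DW)=0$ by (III).

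The double $DZ$ has volume $o(1)$ and $\int(s^-)^2\le C$. Hence $\int|s^-|^{3/2}\to0$ on $DZ$, and $\mathcal V(DZ)=0$ for small $\varepsilon$, by (1.1).

Thus $W\cup Z$ is a graph manifold. Now (II) and (4.1) give $\inf_MI^-_\varepsilon\le\sigma_o$, contradicting (2.1). ∎

Combining this with Lemma 2.3, we obtain points $p\in\Omega$ with

$$t(p)\le R_o,\qquad T-u(p)\le Ch. \tag{4.3}$$

**§4.2.** We now carry (4.3) down to the scale $h$.

**Proposition 4.2.** *Along a subsequence there are points $y$ with*

$$t(y)\le Ch,\qquad u(y)\ge T-\delta/2,\qquad\mathrm{vol}\,B_y(h)\ge ch^3.$$

*Proof.* Set

$$U=\log\frac T{\max(u,T-\delta)}\ge0,\qquad\tilde g=e^{-2U}g,\qquad d=\mathrm{dist}_{\tilde g}(\cdot,S).$$

Then $d\le t\le2d$, and off $S$ the function $U$ is comparable to $T-u$.

**Step 1. A comparison function.** Off $S$, the formulas for a conformal change give

$$\tilde r=2\,dU\otimes dU-u^{-1}(L^*u+2\Delta u\cdot g),\qquad\tilde\Delta U=-e^{2U}u^{-1}\Delta u. \tag{4.4}$$

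By (2.2), (3.1) and (3.4), it follows that

$$\tilde r\ge-C\big(1+h^2(d+h)^{-4}\big)\tilde g,\qquad\tilde\Delta U\le C_oU. \tag{4.5}$$

Insert the first bound in the index form of a shortest geodesic from $S$, using linearly growing variation fields. In the barrier sense, hence weakly, we get

$$\tilde\Delta d\le\frac2d+\frac C{d^2}\int_0^d\xi^2\big(1+h^2(\xi+h)^{-4}\big)d\xi\le\frac2d+C\Big(\frac h{d^2}+d\Big).$$

Let $\phi(d)=d^{-1}e^{b(h/d-d-d^2)}$ and $q=hd^{-2}+1+2d\ge1$. For a large fixed constant $b$,

$$\frac{\tilde\Delta\phi}\phi\ge\frac{2bh}{d^3}-2b+b^2q^2-C\Big(\frac h{d^3}+1\Big)-Cbq^2\ge C_o. \tag{4.6}$$

**Step 2. Monotonicity.** Let $m(\xi)=\inf_{\{d=\xi\}}U/\phi$. Consider $(m(\xi)\phi-U)^+$ on $\{\xi\le d<\infty\}$, extended by zero to $\Omega$. It is bounded, and subharmonic by (4.5) and (4.6). Since the volume is finite, it vanishes by (VI). Thus $m$ is non-decreasing.

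The bound $|du|\le C/h$ gives $U\ge c$ on $\{d\le c_1h\}$, for some $c_1\in(0,1)$. So $m(c_1h)\ge ch$. By (4.3), $U(p)\le Ch$. Hence $d(p)>c_1h$ and $\phi(d(p))\le C$, which forces $d(p)\ge c_2>0$. Since also $d(p)\le R_o$, we have $m(d(p))\le Ch$. Therefore

$$ch\le m(\xi)\le Ch\qquad\text{for}\quad h\le\xi\le c_2. \tag{4.7}$$

Pass to a subsequence along which $m(Rh)/h\to\mu(R)$ for each integer $R\ge1$. Then $\mu(R)$ increases to a limit $\mu\in(0,\infty)$. Choose points $y_R\in\Omega_\varepsilon$ at which $d=Rh$ and $U/\phi\le m(Rh)+h/R$. These satisfy $U(y_R)\le C/R$.

It remains to show that, for arbitrarily large $R$, the ratio $h^{-3}\mathrm{vol}\,B_{y_R}(h)$ does not tend to $0$ with $\varepsilon$.

**Step 3. A round sphere.** Suppose this ratio tends to $0$ for every large $R$. By Proposition 3.2 and volume comparison, we can choose $\varepsilon=\varepsilon(R)$ so small that

$$\mathrm{vol}\,B_{y_R}(100Rh)\le h^3. \tag{4.8}$$

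We also arrange that $h\le R^{-2}$, and that $|m(jh)/h-\mu(j)|\le1/R$ for all integers $1\le j\le R$.

Let $R\to\infty$, and put $F=RU/\mu$ and $\Phi=Rh\phi$. Pass to the scale $Rh$, with $d$ now denoting the rescaled distance. On $\{\frac12\le d\le2\}$, the function $\Phi$ is subharmonic for $\tilde g$, and

$$\Phi=\frac1d+o(1),\qquad F\ge\frac1d-o(1),\qquad F(y_R)\to1=d(y_R). \tag{4.9}$$

By (3.4), $u$ and the curvature are bounded on this region, with all derivatives. Since $Ra=1/R$ and $R\kappa=\sigma R^3h^2$ both tend to $0$, (3.1) and (4.4) show that $\tilde\Delta F\to0$ there, with all derivatives.

Take a local limit, on a ball of fixed radius, at any sequence of points where $d\to1$ and $F\to1$. By the Harnack inequality, $F$ converges smoothly to a harmonic function. Hence $U\to0$ smoothly, and the limit is flat by (3.1).

In the limit, $F-1/d$ is non-negative and superharmonic, and it vanishes at the center. So $F=1/d$ on the ball, and $d$ is smooth. The function $d$ is 1-Lipschitz and decreases at unit speed along a geodesic from each point, so $|\nabla d|=1$. Therefore $\Delta d=2/d$, and the Bochner formula gives $|D^2d|^2=2/d^2$. Both principal curvatures of the level sets thus equal $1/d$.

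Apply this first at $y_R$, and then a bounded number of times along the level set of $F$ through $y_R$. Each application shows that $d\to1$ at the next points, so that it can be repeated. Within intrinsic distance $4$ of $y_R$, this level set is thus a regular surface with Gauss curvature $1+o(1)$. By Bonnet-Myers its component through $y_R$ is closed, of diameter less than $4$. By Gauss-Bonnet it has area at least $\pi$.

On a neighborhood of fixed size, $|\nabla F|$ is bounded above and below and $D^2F$ is bounded. Flow the surface along $\nabla F/|\nabla F|^2$ for a short fixed time. Different times give different levels, so the flow sweeps out a definite volume in $B_{y_R}(100)$. But by (4.8) this ball has volume at most $R^{-3}$, a contradiction. ∎

## 5. Structure of the Limit.

We now work in the scale $h$, where $a=1$ and $\kappa=\sigma h^2\to0$. By Propositions 2.2 and 3.2,

$$|r|\le C,\qquad\int_\Omega|z|^2\le C. \tag{5.1}$$

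**Proof of Theorem B.**

**Convergence, (i) and (ii).** Take the base points $y$ of Proposition 4.2. By Cheeger-Gromov compactness and Lemma 3.1(i), a subsequence of $(\Omega,g,y)$ converges in $C^{2,\beta}$ to a complete $L^{3,p}$ manifold $(N,g',y)$ of bounded curvature. Its compact domains embed in $\Omega$, hence in $M$.

The functions $\omega$ converge in $C^{2,\beta}$, while $s$ and $-u$ converge to Lipschitz functions $s$ and $\tau\in[-1,0]$. Since $s^-=-\kappa u$, the limit has $s\ge0$ and $s\tau=0$. Equations (2.2) and (2.4) pass to the limit and give (0.4) with $\alpha=1$. Where $\omega\ne0$, both $s$ and $\tau$ are linear in $\omega$. There the bootstrap in Lemma 3.1(i) continues indefinitely, and $g'$ is smooth.

At $y$ we have $\tau\le-1+\delta/2$. Since $S$ stays at bounded distance, $\tau\ge-1+\delta$ somewhere. So $\tau$ is not constant. If $z\equiv0$, then $s$ is constant, hence zero, and $\tau$ is a bounded non-constant harmonic function on a complete flat manifold. This is impossible, so $z\not\equiv0$. The trace equation then shows that $N$ is non-compact.

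By (5.1), $\rho(y)\ge c$ in this scale. If $\rho(y)\to\infty$, then (0.2) and (VI) give $\int_{B_y(R)}|r|^2\le C/R$ on $N$ for all $R$, so that $N$ would be flat. We may thus assume (0.3). Passing from the scale $h$ to the scale $\rho(y_\varepsilon)$ multiplies $g'$ by $\alpha$, and gives (0.4). Statements (iii) and (iv) are scale invariant, so we remain in the scale $h$.

**(iii).** Enlarge $K$ to a smooth connected domain containing the perturbation in its interior, and also a ball on which $z\ne0$. Regard $K$ as a subset of $\Omega$, and let $\gamma=g+(\bar g-g')$. Then $\gamma=g$ off $K$, and $\gamma\to\bar g$ in $L^{2,2}(K)$. So the function $\chi=|s_\gamma^-|\,1_K$ tends to $0$ in $L^2$. We remove this error by a conformal change.

The function $\psi=\omega+3$ satisfies $1\le\psi\le C$, and $-\Delta\psi+\kappa\psi\ge\frac14|z|^2$ by (2.4). Multiplying by $f^2/\psi$ and integrating by parts bounds $\int|z|^2f^2$ by $C\int(|\nabla f|^2+\kappa f^2)$. With the Poincaré inequality on a fixed connected neighborhood $K'$ of $K$, this gives

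$$\int_{K'}f^2\le C\int_\Omega\big(|\nabla f|^2+\kappa f^2\big),\qquad f\in L^{1,2}(\Omega). \tag{5.2}$$

The same holds for the uniformly equivalent metric $\gamma$.

Let $\varphi\ge0$ be the $L^{1,2}$ solution of

$$-\Delta_\gamma\varphi+\kappa\varphi=\chi.$$

Testing with $1$ gives $\kappa\int\varphi\to0$. Testing with $\varphi$ and using (5.2) gives $\int(|\nabla\varphi|^2+\kappa\varphi^2)\to0$. By (5.2) and local elliptic estimates, $\varphi\to0$ in $L^{2,2}\subset C^0$ near $K$. The maximum principle then gives $\sup_\Omega\varphi\to0$. The Bochner formula off $K$, with (5.1), gives $\int|D^2\varphi|^2\to0$. Finally, integration by parts gives $\int|\nabla\varphi|^4\le C\sup\varphi^2\int|D^2\varphi|^2\to0$.

Let $\hat g=(1+\varphi)^4\gamma$. Since $z_{\hat g}-z_\gamma=O(|D^2\varphi|+|\nabla\varphi|^2)$, (5.1) gives

$$\int|z_{\hat g}|^2dV_{\hat g}-\int|z_g|^2dV_g\ \to\ J:=\int_K|z_{\bar g}|^2dV_{\bar g}-\int_K|z_{g'}|^2dV_{g'}.$$

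The scalar curvature satisfies

$$(1+\varphi)^5s_{\hat g}=8\chi-8\kappa\varphi+(1+\varphi)s_\gamma.$$

The right side is at least $-8\kappa\varphi$ on $K$, and at least $-\kappa(1+\varphi)(u+8\varphi)$ elsewhere. So $\int(s^-)^2$ increases by at most $C\kappa^2\int\varphi=o(h^2)$, from the value $\sigma^2h$. The volume changes by $O(1+\int\varphi)=o(h^{-2})$, from the value $h^{-3}$. As $\varepsilon v^{1/3}=h$, we obtain

$$I_\varepsilon^-(\hat g)-I_\varepsilon^-(g)\le h\,\big(J+o(1)\big). \tag{5.3}$$

Since $g$ is complete with bounded curvature, we can cut $\varphi$ off near infinity with an arbitrarily small change in $I_\varepsilon^-(\hat g)$. By Lemma 2.1, the left side of (5.3) is therefore non-negative. Hence $J\ge0$.

**(iv).** On $N$ we have $\{s>0\}=\{\omega>0\}$, and $\omega$ is a $C^{2,\beta}$ superharmonic function. If a ball in this set touches $\Sigma$ at $x$, the Hopf lemma gives $d\omega(x)\ne0$. So $\Sigma$ is a $C^{2,\beta}$ surface near $x$. Any point of $\Sigma$ is a limit of points of $\{s>0\}$, and their nearest points on $\Sigma$ are touching points converging to it. This proves (iv), and completes the proof of Theorem B. ∎
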